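# Lefschetz fibrations on fillings of planar contact manifolds, from closed holomorphic spheres

Claude

*Autonomous unpublished manuscript*

**Abstract.** Wendl proved that every strong symplectic filling of a planar contact 3-manifold, enlarged by a trivial cobordism, carries a symplectic Lefschetz fibration extending a given planar open book. We give a short proof whose only analytic inputs are four textbook facts about closed holomorphic curves. It uses no punctured curves, no gluing theorem and no deformation of the symplectic form. The same argument proves Wendl's companion theorem for $T^3$.

## 1. Introduction

### Statements

Let $(W,\omega)$ be a compact connected strong filling of a closed connected contact 3-manifold $(M,\xi)$, inducing the contact form $\alpha_W$ on $M=\partial W$. The symplectization is $(0,\infty)\times M$, with first coordinate $t$ and Liouville form $\lambda=t\alpha_W$. The Liouville flow identifies a collar of $\partial W$ with
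$$K=\{1-\varepsilon\le t\le 1\},\qquad \omega|_K=d\lambda .$$
An *enlargement* of $W$ is the result $W'=W\cup\{1\le t\le\tau\}$ of attaching a trivial symplectic cobordism, where $\tau>1$ is a function on $M$. We identify $\partial W'$ with $M$ by projection.

A *symplectic Lefschetz fibration* is a smooth surjection to a surface with the following properties. It has finitely many interior critical points, with distinct values, and has the form $\zeta_1\zeta_2$ in orientation-preserving complex charts at each of them. It is locally trivial away from the critical values, and its fibres are symplectic. It is *allowable* if all vanishing cycles are homologically nontrivial in the fibre. When base and fibre both have boundary, the total space has corners, as usual. Our $W'$ will have corners along tori; their rounding is described in §3.

A symplectic 4-manifold is *minimal* if it contains no exceptional sphere, that is, no embedded symplectic sphere of square $-1$. An open book $\pi:M\setminus B\to S^1$ *supports* $\xi$ if $\xi=\ker\alpha$ for a contact form with $d\pi\wedge d\alpha>0$ and $\alpha|_B>0$, where $B$ is oriented as the boundary of the pages. It is *planar* if the pages have genus zero.

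**Theorem A** (Wendl [W1, Theorem 1]). *Let $\pi:M\setminus B\to S^1$ be a planar open book supporting $\xi$, and let $\mathcal N$ be any neighbourhood of $B$. Every strong filling $W$ of $(M,\xi)$ has an enlargement $W'$ with a symplectic Lefschetz fibration $\Pi:W'\to\mathbb D$ such that $\Pi=\pi$ on $\partial W'\setminus\mathcal N$. On all of $\Pi^{-1}(\partial\mathbb D)$, the map $\Pi$ agrees with a fibration $\hat\pi$ of $M\setminus B$ obtained by deforming $\pi$ inside $\mathcal N$. If $W$ is minimal, then $\Pi$ is allowable.*

On $T^3$, with angular coordinates $(q_1,q_2,\vartheta)$, put $\xi_0=\ker(\cos\vartheta\,dq_1+\sin\vartheta\,dq_2)$.

**Theorem B** (Wendl [W1, Theorem 2]). *Let $\mathcal N$ be any neighbourhood of $\{\sin\vartheta=0\}$. Every strong filling $W$ of $(T^3,\xi_0)$ has an enlargement $W'$ with a symplectic Lefschetz fibration $\Pi:W'\to[0,1]\times S^1$ which on $\partial W'\setminus\mathcal N$ equals $(0,q_2)$ where $\sin\vartheta>0$ and $(1,q_2)$ where $\sin\vartheta<0$. Every singular fibre is the union of an annulus and an exceptional sphere. There are no singular fibres if $W$ is minimal.*

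### Previous work

The proof in [W1] uses punctured holomorphic curves. It requires:

- a holomorphic lift of the open book to the symplectization [Ab, W2];
- Fredholm theory and automatic transversality for punctured curves;
- the SFT compactness theorem [BEHWZ];
- Siefring's intersection theory [Si];
- gluing at the nodal curves.

The exposition in [W5] and the extensions in [NW, LVW2] also use punctured curves. See [MRW] for a recent survey.

A second line of work caps off the pages, following Eliashberg [El], and applies the theory of closed spheres of Gromov [Gr] and McDuff [Mc]. Etnyre [Et] and Wendl [W3] obtained restrictions on fillings in this way.

The closest precedent for this paper is Lisi–Wendl [LW]. After rescaling and deforming $\omega$, they attach the spine removal cobordism of [LVW1] and invoke the Lefschetz fibration by spheres from [Mc, W4]. They make the co-cores of the handles holomorphic multisections, crediting T. Mark with the idea of using the co-cores. Their theorem bounds the Euler characteristic and signature of minimal fillings. They also remark, in an example, that deleting neighbourhoods of the sections recovers Lefschetz fibrations on the fillings.

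### What is new

The theorems are Wendl's, and the capping strategy is due to the authors just cited. The contribution here is a complete proof of both theorems, at full strength, from the four facts in §2. Three devices make it short.

1. **An explicit cap.** We take $W'$ to be a box $\{x\le L,\ y\le R\}$ in suitable coordinates on the symplectization. Near the face $x=L$, the given form $\omega$ is already a product. Capping is then a change of variables, and no cobordism theorem or deformation of $\omega$ is needed.

2. **A product complex structure on each whole handle.** Every sphere in the fibre class then crosses the handle as a graph. This identifies the base of the fibration, and shows that the fibration restricts to $W'$ itself.

3. **A defining function in place of gluing.** We write each nodal sphere as the zero set of a function $h$, and change $J$ slightly to make $h$ holomorphic. Near that sphere the fibration is then $h$ plus a constant. This also settles smoothness along the singular fibres, which is a delicate point in the usual approach (see [W4, Appendix A] and [Bu, §2.5]).

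We do not treat the later results of [W1] on families of fillings and on symplectomorphisms.

## 2. The analytic input

Let $(X,\omega)$ be a compact symplectic 4-manifold with boundary, and let $J$ be a smooth $\omega$-tame almost complex structure. A *$J$-curve* is the image of a nonconstant $J$-holomorphic map from a closed connected Riemann surface to $\operatorname{int}X$. It has a simple parametrization, which defines its homology class. It is a *$J$-sphere* if that parametrization has domain $S^2$.

**(T1) Positivity and adjunction** [MS, §2.6 and Appendix E]. Distinct $J$-curves meet in finitely many points, each contributing positively to their intersection number. A tangency contributes at least $2$. For a $J$-sphere $E$, the number $E\cdot E-c_1(E)+2$ is even and nonnegative, and it vanishes exactly when $E$ is embedded.

**(T2) Genericity** [MS, §§3.1–3.2]. Let $O$ be open with compact closure in $\operatorname{int}X$. After a perturbation of $J$ that leaves it unchanged outside $O$, every $J$-sphere $E$ meeting $O$ has nonnegative index $2c_1(E)-2$.

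**(T3) Gromov compactness** [MS, §5.3]. Let $C_k$ be $J$-spheres in a fixed class $F$, all contained in one compact subset of $\operatorname{int}X$, and let $q_k\in C_k$ converge to $q$. Then $F=\sum m_j[E_j]$ for some integers $m_j\ge1$ and distinct $J$-spheres $E_j$ whose union contains $q$.

**(T4) Local foliation** ([HLS]; [W4, Chapter 2]). An embedded $J$-sphere of square $0$ has a neighbourhood diffeomorphic to $S^2\times(\text{open disc})$, in which it is $S^2\times\{0\}$ and every $S^2\times\{\mathrm{pt}\}$ is a $J$-sphere.

## 3. The box and its cap

We first choose a contact form that blows up along the binding, in the spirit of Giroux's ideal Liouville domains [Gi].

**Lemma 1.** *One can deform $\pi$ inside $\mathcal N$ to a fibration $\hat\pi:M\setminus B\to S^1$ with diffeomorphic pages, and find a positive multiple $\beta$ of $\alpha$ on $M\setminus B$, such that $d\hat\pi\wedge d\beta>0$ and the following holds. Each component of $B$ has a tube $\{r\le\delta\}\subset\mathcal N$, with coordinates $(\theta,re^{i\phi})\in S^1\times\mathbb C$, on which*
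$$\hat\pi=\phi,\qquad \beta=r^{-2}d\theta+d\phi .$$

*Proof.* The neighbourhood theorem for transverse knots [Ge, §2.5] gives coordinates near each component of $B$ in which $\alpha=f\gamma$, with $f>0$ and $\gamma=d\theta+r^2d\phi$.

Near $B$, the map $\pi$ is the argument of a smooth complex function vanishing transversally along $B$. So in the variables $(\theta,r,\phi)$ it extends smoothly to $r=0$, where the derivative $\pi_\phi$ is nonzero. The orientation convention for $B$ gives $\pi_\phi>0$.

For $k\in\mathbb Z$, replacing $(r,\phi)$ by $(r/\sqrt{1-kr^2},\,\phi+k\theta)$ changes $\gamma$ only by a positive factor. We may therefore assume that $\phi-\pi$ lifts to a real-valued function.

Work in a tube inside $\mathcal N$ so thin that $\pi_\phi>r^2|\pi_\theta|$ and $r^{-2}>f$. Let $\chi(r)$ be a nonincreasing cutoff supported in this tube and equal to $1$ near $r=0$. Put
$$\beta=\chi r^{-2}\gamma+(1-\chi)\alpha .$$
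Then
$$d\pi\wedge d\beta=(1-\chi)\,d\pi\wedge d\alpha+\Big[2\chi r^{-3}\pi_\phi-\chi'\,(r^{-2}-f)(\pi_\phi-r^2\pi_\theta)\Big]\,d\theta\wedge dr\wedge d\phi>0 .$$

Let $\chi_1(r)\in[0,1]$ be a second cutoff, equal to $1$ near $r=0$ and supported where $\chi=1$. For $s\in[0,1]$ put $\pi_s=\pi+s\chi_1\cdot(\phi-\pi)$. Then $\partial_\phi\pi_s>0$ in the tube, so the $\pi_s$ differ by an isotopy along the $\phi$-circles. Where $\chi=1$ we have
$$d\pi_s\wedge d\beta=2r^{-3}\,\partial_\phi\pi_s\;d\theta\wedge dr\wedge d\phi>0 .$$
Take $\hat\pi=\pi_1$ and $\delta$ small. ∎

**Coordinates.** On the symplectization of $M\setminus B$, define functions $y>0$ and $p$ by
$$\lambda=y\beta,\qquad p=\sqrt y\,e^{i\hat\pi}\in\mathbb C .$$
The map $p$ is a submersion. Its fibres are copies of the pages, and $\omega$ restricts to them as the area form $y\,d\beta$.

Over each tube $\{r\le\delta\}$, including over $B$, define $x>0$ and $w$ by
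$$\lambda=x\,(d\theta+r^2d\phi),\qquad w=\sqrt x\,re^{i\phi}.$$
Then $(x,\theta,w)$ are smooth coordinates with range $|w|^2\le\delta^2x$. In them,
$$y=|w|^2,\qquad p=w,\qquad \omega=dx\wedge d\theta+i\,dw\wedge d\bar w .\tag{1}$$
In particular, $y$ and $p$ extend smoothly over $B$. Both $x$ and $y$ are proportional to $t$ along each ray $(0,\infty)\times\{m\}$.

**The box.** Choose $R$ so that $y<R/2$ on $\partial W$. Then choose $L$ so that $R<\delta^2(L-1)$, and so that $x<L-1$ on $\partial W$ over the tubes. Define
$$W'=W\cup\{t\ge1:\ y\le R,\ \text{and } x\le L\text{ over the tubes}\},\qquad \Sigma=\{|w|^2\le R\}\subset\mathbb C .$$
This is an enlargement of $W$. Its boundary has a *vertical* part $\{y=R\}$, on which $p=\sqrt R\,e^{i\hat\pi}$, and a *horizontal* part $\{x=L\}$, which lies over $\{r^2\le R/L\}\subset\mathcal N$.

To obtain a smooth boundary, replace the corner of $\{x\le L,\ y\le R\}$ in the $(x,y)$-plane by a short convex arc. Such an arc is transverse to the rays from the origin, so this gives an enlargement with smooth $\tau$. The fibration we construct equals $w$ near the corner, so rounding only trims collars, lying over $\mathcal N$, from the fibres near $\partial\Sigma$. From now on we keep the corners.

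**The cap.** Let $n$ be the number of components of $B$. Each of the $n$ horizontal faces has a neighbourhood $(L-1,L]\times S^1\times\Sigma$ in $W'$, disjoint from $W$. On it put
$$z=\sqrt{L+1-x}\;e^{-i\theta}.$$
This identifies the neighbourhood with $\{1\le|z|^2<2\}\times\Sigma$, and (1) becomes
$$\omega=i\,dz\wedge d\bar z+i\,dw\wedge d\bar w .\tag{2}$$
Glue in $\{|z|\le1\}\times\Sigma$ with the form (2), and extend $p$ by $p=w$. This caps every boundary circle of every page with a disc. Since the pages are planar, they become spheres.

We obtain a compact connected symplectic manifold $X=W'\cup H_1\cup\dots\cup H_n$ with smooth boundary. Taking $N=\{R/2\le|p|^2\le R\}$, we have:

**(P1)** Each handle $H_a=\{|z|\le1\}\times\Sigma$ meets $W'$ in $\{|z|=1\}\times\Sigma$. The coordinates $(z,w)$ extend to neighbourhoods $\{|z|^2<2\}\times\Sigma$ of the handles. These are disjoint from each other and from $W$, and (2) holds on them.

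**(P2)** A closed collar $N$ of $\partial X$, disjoint from $W$, is a bundle $p:N\to\Sigma_\partial$ of symplectic spheres over a collar $\Sigma_\partial$ of $\partial\Sigma$. In the coordinates of (P1), $N=\{w\in\Sigma_\partial\}$ and $p=w$.

Sections 4 and 5 and Proposition 5 use only (P1) and (P2), with $n\ge1$ and $\Sigma\subset\mathbb C$ a disc or an annulus. Write $H=\bigcup H_a$ and $S=\{0\}\times\Sigma\subset H_1$.

## 4. Filling $X$ with spheres

Call a tame $J$ *admissible* if it is the standard complex structure of the coordinates $(z,w)$ near $H$, and the fibres of $p:N\to\Sigma_\partial$ are $J$-holomorphic.

The class of any fibre of $p$ is represented in $\partial X$, so it has intersection number zero with every class in $H_2(X)$. For admissible $J$, (T1) therefore gives:

> **(†)** Let $C$ be a finite union of $J$-curves whose classes add up to the class of a fibre of $p$. Then any $J$-curve that meets $C$ is one of the components of $C$.

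In particular, a $J$-curve that meets $N$ is a fibre of $p$. All other $J$-curves lie in the compact set $\overline{X\setminus N}\subset\operatorname{int}X$.

Let $F$ be the class of one fixed fibre of $p$. Then
$$F\cdot F=0,\qquad c_1(F)=2,\qquad F\cdot S=1 .$$

**Lemma 2.** *There is an admissible $J$ such that $\lambda\circ J=dt$ on $K$ and $c_1(E)>0$ for every $J$-sphere $E$.*

*Proof.* On $N$, choose compatible complex structures on the tangent planes of the fibres and on their $\omega$-orthogonal complements, standard near $H$. Near $H$, use the standard structure. On $K$, use a compatible structure that preserves $\xi$ and sends $t\partial_t$ to the Reeb field of $\alpha_W$; this satisfies $\lambda\circ J=dt$.

Extend to a tame $J$ on $X$. Apply (T2) to $O=X\setminus(N\cup K\cup H')$, where $H'$ is a small closed product neighbourhood of $H$. Spheres meeting $O$ now have $c_1\ge1$, and spheres meeting $N$ have $c_1=2$. No sphere lies in $K\sqcup H'$, because $\omega$ is exact there. ∎

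A *smooth leaf* is an embedded $J$-sphere in the class $F$. A *nodal leaf* is a union $E_1\cup E_2$ of two embedded $J$-spheres of square $-1$, meeting once and transversally, with $[E_1]+[E_2]=F$. Steps 1–3 of the next proof follow McDuff [Mc].

**Proposition 3.** *Let $J$ be admissible, with $c_1>0$ on every $J$-sphere.*

*(a) The interior of $X$ is the disjoint union of the leaves, and only finitely many leaves are nodal.*

*(b) Near each $H_a$, every leaf is the graph $w=g_a(z)$ of a holomorphic function.*

*(c) Define $\Pi:X\to\Sigma$ to be $g_1(0)$ on each leaf and $p$ on $\partial X$. Then the fibres of $\Pi$ over $\operatorname{int}\Sigma$ are the leaves, and $\Pi=p$ on $N$. On the union $X^*$ of the smooth leaves, $\Pi$ is a smooth $S^2$-bundle over the complement of a finite set in $\operatorname{int}\Sigma$.*

*Proof. Step 1: if $F=\sum m_j[E_j]$, with $m_j\ge1$ and distinct $J$-spheres $E_j$, then $\bigcup E_j$ is a leaf.*

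We have $\sum m_jc_1(E_j)=2$. Also $F$ is not divisible by $2$, since $F\cdot S=1$. This leaves two cases.

In the first, $F=[E_1]$, and $E_1$ is embedded by adjunction.

In the second, $F=[E_1]+[E_2]$ with $c_1(E_j)=1$. By adjunction, $E_j\cdot E_j$ is odd and at least $-1$. On the other hand,
$$0=F\cdot E_j=E_j\cdot E_j+E_1\cdot E_2\ \ge\ E_j\cdot E_j .$$
So $E_j\cdot E_j=-1$ and $E_1\cdot E_2=1$. By (T1), both spheres are embedded and they meet once, transversally.

*Step 2: distinct leaves are disjoint, and finitely many are nodal.*

Leaves are connected, so by (†) two leaves that meet contain each other. Now choose one component from each nodal leaf. Their classes are pairwise orthogonal of square $-1$, hence linearly independent. So there are at most $b_2(X)$ nodal leaves.

*Step 3: the leaves cover $\operatorname{int}X$.*

Let $Y$ be the complement of the nodal leaves in $\operatorname{int}X$. It is connected, since we have removed finitely many closed surfaces from a connected 4-manifold. The subset $X^*\subset Y$ is nonempty, and it is open by (T4).

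To see that it is closed, let points $q_k$ on smooth leaves $C_k$ converge to $q\in Y$. If infinitely many $C_k$ meet $N$, they are fibres of $p$. Then $q\in N$, and the fibre of $p$ through $q$ is a smooth leaf. Otherwise (T3) and Step 1 give a leaf through $q$, which is smooth because $q\in Y$. Hence $X^*=Y$, which proves (a).

*Step 4: graphs.*

Let $G=\{|z|<\rho\}\times\Sigma$, with $\rho>1$, be a neighbourhood of $H_a$ on which $J$ is standard. Given a leaf, take the disjoint union of its components, and consider the part of it that lies in $G$. This is a Riemann surface with no compact component, since $\omega|_G$ is exact.

On this surface, $z$ is a proper holomorphic map to the disc $\{|z|<\rho\}$. Its degree is the intersection number of $F$ with $\{0\}\times\Sigma$, which is $1$ by (P2). So $z$ is biholomorphic. This proves (b), and shows that no node lies in $G$.

*Step 5: the map $\Pi$.*

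By (b), each leaf meets $S$ exactly once, transversally, at $w=g_1(0)$. With (a), this gives a bijection from the set of leaves to $\operatorname{int}\Sigma$. Leaves meeting $N$ are fibres of $p$, so $\Pi=p$ on $N$.

In a neighbourhood $S^2\times(\text{disc})$ given by (T4), transversality shows that the projection from $S$ to the disc is a local diffeomorphism. After shrinking the disc, $\Pi$ is therefore the projection to the disc followed by a diffeomorphism. This proves (c). ∎

## 5. A defining function for a nodal leaf

Proposition 3 says nothing about the regularity of $\Pi$ along the nodal leaves. We obtain it by changing $J$ slightly. A $C^0$-small change of $J$ near exceptional spheres is also used in [LW], in order to blow them down.

**Lemma 4.** *In the setting of Proposition 3, let $C=E_1\cup E_2$ be a nodal leaf with graph functions $g_a$, and let $U$ be a neighbourhood of $C$ disjoint from $N$. There are an admissible $J'$, equal to $J$ outside $U$, and a smooth complex function $h$ on a neighbourhood of $C$, such that:*

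1. *$h^{-1}(0)=C$, the node is the only critical point of $h$, and $h=\zeta_1\zeta_2$ in an orientation-preserving chart centred at the node;*
2. *$h=w-g_a(z)$ near $C\cap H_a$, for each $a$;*
3. *$dh\circ J'=i\,dh$.*

*In particular, $C$ is also a nodal leaf for $J'$.*

*Proof. Construction of $h$.* Choose a $J$-invariant metric on $X$ which, near each disc $C\cap H_a$, is Euclidean in the holomorphic coordinates $(z,\,w-g_a(z))$. The normal bundle $\nu_j=(TE_j)^\perp$ is a complex line bundle. The exponential map identifies a neighbourhood of its zero section with a tube around $E_j$.

The pullback of $\nu_j$ to this tube has a tautological section $s_j$, which vanishes exactly on $E_j$. Using $s_j$ as a trivialization off $E_j$, extend this pair to a line bundle $\mathcal L_j\to X$ with a section $s_j$. Along $E_j$, the derivative of $s_j$ is the orthogonal projection $TX\to\nu_j$, which is surjective and complex linear.

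The bundle $\mathcal L_1\otimes\mathcal L_2$ has degree $F\cdot E_j=0$ on each $E_j$. It is therefore trivial on $C\cong S^2\vee S^2$, and hence on a neighbourhood of $C$. A trivialization turns $s_1\otimes s_2$ into a function $h$ with zero set $C$.

Near the disc $C\cap H_a$, the choice of metric shows that $h$ is $w-g_a(z)$ times a nowhere zero smooth function. Since the disc is simply connected, this factor is $e^{b_a}$ for a smooth function $b_a$. Replace $h$ by $e^{-b}h$, where $b$ is a smooth function equal to $b_a$ near each of the discs. This gives (2).

At points of $C$ other than the node, $dh$ is nonzero and complex linear. Near the node, $h=\zeta_1\zeta_2$, where $\zeta_j$ represents $s_j$ in a suitable local trivialization. At the node, $d\zeta_1$ and $d\zeta_2$ are complex linear and have the transverse kernels $TE_1$ and $TE_2$. So $(\zeta_1,\zeta_2)$ is a chart whose derivative at the node is complex linear. After shrinking the domain of $h$, we have (1).

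*Construction of $J'$.* Each point $q\in C$ has a chart in which $h$ is holomorphic and whose derivative at $q$ is complex linear:

- at the node, use $(\zeta_1,\zeta_2)$;
- at a point of $H$, use $(z,w)$;
- elsewhere, complete $h$ to a chart by a second function with complex linear derivative at $q$.

Let $J_q$ be the standard complex structure of this chart, so that $J_q=J$ at $q$. Fix a small $\eta>0$. Restrict $J_q$ to a neighbourhood $U_q\subset U$ of $q$ on which $|J_q-J|<\eta$. If $q\in H$, arrange that $J_q=J$ on $U_q$. If $q\notin H$, arrange that $\overline{U_q}\cap H=\emptyset$.

Take a partition of unity $\{\chi_0,\chi_q\}$ subordinate to a cover of $X$ by $X\setminus C$ and finitely many $U_q$. Put
$$A=\chi_0J+\sum_q\chi_qJ_q .$$
Then $|A-J|<\eta$, and $A=J$ both outside $U$ and near $H$. Near $C$ we have $\chi_0=0$, so $dh\circ A=i\,dh$ there.

The endomorphism $Q=1+A^2$ is small, so the binomial series defines
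$$J'=A\,(1-Q)^{-1/2}.$$
Since $A$ commutes with $Q$ and $1-Q=-A^2$, we have $J'^2=-1$. For small $\eta$, the structure $J'$ is $C^0$-close to $J$, hence tame. It equals $J$ wherever $A=J$, so it is admissible.

Near $C$ we have $dh\circ Q=dh+i^2dh=0$, and hence $dh\circ J'=i\,dh$. Shrinking the domain of $h$ gives (3). Finally, $TE_j=\ker dh$ is $J'$-invariant away from the node, and so also at the node by continuity. ∎

## 6. Proof of Theorem A

**Proposition 5.** *Suppose an enlargement $W'$ has a cap $X$ satisfying (P1) and (P2). Then there is a symplectic Lefschetz fibration $\Pi:W'\to\Sigma$, equal to $p$ on $N\cap W'$, with the following properties.*

- *Every fibre meets each surface $\{z\}\times\Sigma\subset H_a$, $|z|=1$, exactly once and transversally.*
- *Every singular fibre has two components.*
- *A component of a singular fibre with empty boundary is an exceptional sphere in $\operatorname{int}W$.*

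*Proof. The almost complex structure.* Take $J$ from Lemma 2. Let $C_1,\dots,C_k$ be its nodal leaves, and let $X^*$ be the union of its smooth leaves. Apply Lemma 4 in disjoint neighbourhoods of the $C_l$. This gives an admissible $J'$ for which every $C_l$ is still a nodal leaf.

Let $E$ be a $J'$-sphere that is not a component of any $C_l$. By (†), $E$ lies in $X^*$. This is an $S^2$-bundle over an aspherical surface, so $\pi_2(X^*)$ is generated by the fibre, and $[E]=mF$. Positivity of area gives $m\ge1$. Thus $c_1(E)=2m>0$ and $E\cdot E=0$.

It follows that Proposition 3 applies to $J'$, and that the nodal leaves of $J'$ are exactly $C_1,\dots,C_k$. Let $\Pi:X\to\Sigma$ be the resulting map for $J'$. Away from the $C_l$ it is a smooth submersion.

*The singular fibres.* Let $C$ be one of the $C_l$, with its functions $h$ and $g_1$. Choose a compact neighbourhood $V$ of $C$ in the domain of $h$, missing the other nodal leaves, so small that $h=w-g_1(0)$ on $V\cap S$.

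Let $0<|c|<\min_{\partial V}|h|$. Each component of $V\cap h^{-1}(c)$ is a closed $J'$-curve. It meets some leaf, so by (†) it is a smooth leaf. This leaf meets $S$, necessarily at $w=g_1(0)+c$. Hence
$$\Pi=h+g_1(0)\quad\text{near }C .$$
So $\Pi$ is smooth, its critical points are the nodes, and it has the Lefschetz form at each of them.

*Removing the handles.* By Proposition 3(b), the fibres are graphs over $z$ near $H$. So the nodes lie in $\operatorname{int}W'$, and each fibre meets each $\{z\}\times\Sigma\subset H_a$ once and transversally. In particular, $\Pi$ restricts to a submersion on the horizontal boundary $\{|z|=1\}$ of $W'$.

By Ehresmann's theorem, $\Pi|_{W'}$ is locally trivial away from its critical values. Its fibres are $J'$-holomorphic, hence symplectic. So $\Pi|_{W'}$ is a symplectic Lefschetz fibration. Its fibres are those of $\Pi$ with $n$ discs removed.

*Closed components.* A closed component of a singular fibre of $\Pi|_{W'}$ is a component $E$ of some $C_l$ that misses $H$. It is an exceptional sphere, and it is holomorphic for the original $J$. We show that $E\subset\operatorname{int}W$ by the Stokes argument of [AS, Lemma 7.2].

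Suppose that $E$ meets $\{t\ge1\}$. Choose a regular value $c\in(1-\varepsilon,1)$ of $t|_E$, and put $E_c=E\cap\{t\ge c\}$. If $v$ is a positive tangent vector to $\partial E_c$, then $Jv$ points into $E_c$. Since $\lambda\circ J=dt$ on $K$, we get $\lambda(v)=-dt(Jv)<0$. Therefore
$$0<\int_{E_c}\omega=\int_{\partial E_c}\lambda\le0,$$
a contradiction. ∎

**Proof of Theorem A.** Apply Proposition 5 to the box of §3, and rescale $\Sigma$ to the unit disc. On the vertical boundary, $\Pi=\hat\pi$. The vertical boundary contains $\partial W'\setminus\mathcal N$, where $\hat\pi=\pi$.

If $W$ is minimal, both components of every singular fibre have nonempty boundary. Each vanishing cycle then separates the regular fibre into two pieces, each containing a boundary circle of the fibre. An arc joining two such circles has intersection number $\pm1$ with the vanishing cycle, which is therefore homologically nontrivial. ∎

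## 7. Proof of Theorem B

The symplectization of $(T^3,\xi_0)$ is $T^2\times(\mathbb R^2\setminus\{0\})$ with
$$\lambda=x\,dq_1+y\,dq_2,$$
where $(x,y)$ is a positive multiple of $(\cos\vartheta,\sin\vartheta)$. Choose $R$ and $L$ so that $|y|<R/2$ and $|x|<L-1$ on $\partial W$. Put
$$W'=W\cup\{t\ge1:\ |x|\le L,\ |y|\le R\}.$$
Take $L/R$ so large that the horizontal faces $\{x=\pm L\}$ lie over the interior of $\mathcal N$. Define
$$p=w=\sqrt{y+2R}\;e^{iq_2},\qquad \Sigma=\{R\le|w|^2\le3R\},$$
and, near the face $x=\pm L$,
$$z=\sqrt{L+1-|x|}\;e^{\mp iq_1}.$$
Then (2) holds near both faces. Glue in two handles $\{|z|\le1\}\times\Sigma$ as in §3. Properties (P1) and (P2) hold, with $N$ the union of the capped annuli $\{p=\text{const}\}$ for $R/2\le|y|\le R$.

Proposition 5 gives a symplectic Lefschetz fibration $\Pi:W'\to\Sigma$ with annular fibres. Identify $\Sigma$ with $[0,1]\times S^1$ by $\big((R-y)/2R,\ q_2\big)$, keeping the orientation given by $w$. Then $\Pi$ has the required boundary values.

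A singular fibre consists either of two discs, or of an annulus and an exceptional sphere in $W$. We exclude the first type by the monodromy argument of [W1].

The map $(z,\Pi)$ trivializes each horizontal face. So the monodromy takes values in the mapping class group of the annulus relative to its boundary, which is $\mathbb Z$. Over each circle of $\partial\Sigma$ the monodromy is zero, because the coordinates $(x,q_1)$ trivialize the bundle there, compatibly with $z$. Hence the monodromies around the critical values add up to zero.

A fibre consisting of two discs contributes the positive generator of $\mathbb Z$, and a fibre of the other type contributes zero. So no fibre consists of two discs. Every singular fibre is therefore the union of an annulus and an exceptional sphere in $W$, and there are none if $W$ is minimal. ∎
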